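# The Wiener Sausage on homogeneous networks: all scaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nekovar and Pruessner modelled the Wiener Sausage by a walker that deposits immobile particles up to a finite carrying capacity. They obtained the exponents of the moments of its volume, and some amplitudes of the first moment. We determine the whole limiting distribution and the amplitude of every moment, along any sequence of vertex-transitive graphs, finite or infinite and of any degree. There are only two possibilities. Either the volume is self-averaging, or it converges to the volume deposited by a Brownian particle on a line or a circle. The return probability alone decides between them and fixes the two parameters of the limit. The deposition model at finite coupling is therefore an exact scaling limit of the number of distinct sites visited, and the only random one on homogeneous networks. As an application we obtain the full dimensional crossover on a cylinder. In two dimensions, with circumference $L$, fluctuations set in at times of order $(L\ln L)^2$.

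## 1 Introduction

The Wiener Sausage is the region swept by a ball that follows a Brownian path. Its lattice counterpart is the set of distinct sites visited by a random walk. The size of this set, divided by its mean, stays random on $\mathbb Z$ [3] and tends to one on $\mathbb Z^d$ for $d\ge2$ [2], where the corrections are also known [4]. Laws of large numbers are available on fixed vertex-transitive graphs [5, 6].

Nekovar and Pruessner [1] replaced the Sausage by a deposition process and treated it by field theory. Their main result is the scaling $\langle V^m\rangle\propto t^{md/2}$ for $d<2$, with counterparts for a slab and a cylinder. They assumed that the two processes share a universality class, did not recover the amplitude of the second moment, and proposed the extension to networks. The method has since been applied to branching, non-Markovian and active particles [7–9].

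The closest rigorous work concerns cylinders. Sznitman [10] showed that the local picture left by a walk on $\mathbb Z\times\mathbb Z_L^{d-1}$, $d\ge3$, is a random interlacement whose level is a Brownian local time. Windisch [11] extended this to other bases with a transient local limit. Their results suggest the form of our random limit. For general transitive graphs, Berestycki, Hermon and Teyssier [12] characterised Gumbel fluctuations of the cover time at bounded degree. Metric scaling limits under polynomial growth were studied in [13, 14].

Here we classify all limit laws of the volume, with no assumption on degree, growth, transience or product structure. To our knowledge this is new even for the number of distinct sites, as is the crossover law on the two-dimensional cylinder.

Three ideas are borrowed. Expressing visiting probabilities through Green functions is classical [18, 19]. Building a metric from the Laplacian goes back to [16] and was used for transitive graphs in [17]. Passing to a limit space and applying the Montgomery–Zippin theorem is Gromov's strategy [15].

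Section 2 defines the model and states the result. Section 3 gives exact expressions for all moments. Section 4 takes the scaling limit and treats the cylinder. Section 5 discusses the outcome.

## 2 Model

Let $\Gamma$ be a connected, locally finite, vertex-transitive graph. A walker $X_t$ starts at a site $o$ and crosses each adjacent bond at unit rate, so that the diffusion constant on $\mathbb Z^d$ is one. Its transition probability and Green function are

$$p_t(x,y),\qquad G_r(x,y)=\int_0^\infty e^{-rt}p_t(x,y)\,dt .$$

Both are symmetric, and $p_t(x,y)\le p_t(o,o)$ by Cauchy–Schwarz. We distinguish three processes.

(i) The walker marks every site it visits.

(ii) As in [1], the walker deposits particles at rate $\gamma(1-n_B/n_0)$ on a site that already holds $n_B$ of them. The integer $n_0$ is the carrying capacity, and $\kappa=\gamma/n_0$ is the coupling.

(iii) A Brownian particle $B_s$ with generator $\partial_x^2$ deposits on the circle $\mathbb R/\ell\mathbb Z$, where $\ell=\infty$ means the line. With $\mathcal T_s(x)$ its occupation density, the volume is

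$$S_{\ell,\theta}(s)=\int\big(1-e^{-\theta\mathcal T_s(x)}\big)\,dx,\qquad \ell,\theta\in(0,\infty]. \tag{1}$$

For $\theta=\infty$ this is the length of the visited set. We write $\vartheta_s(x,y)$ for the heat kernel of $B$.

### 2.1 Finite carrying capacity

As in [1], divide each site into $n_0$ slots. Give every slot an independent exponential threshold of mean $1/\kappa$, and fill it once the time spent at its site exceeds that threshold. This reproduces the rate $\kappa(n_0-n_B)$ of process (ii). The volume $V(t)$ is the number of filled slots.

Process (i) is included as $\kappa=\infty$, in which case we always take $n_0=1$.

### 2.2 Intermediate summary

Put

$$v=\frac{t}{\kappa^{-1}+G_{1/t}(o,o)} . \tag{2}$$

We shall see that $n_0v$ is the mean volume at an exponential time of mean $t$.

**Main result.** *Let $\Gamma,\kappa,n_0$ and $t$ depend arbitrarily on an index $n$, subject only to $t\to\infty$ and $n_0v\to\infty$. Every subsequence has a further subsequence along which*

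$$q(s)=\lim_n v\,p_{st}(o,o)$$

*exists for all $s>0$ and one of the following holds. The convergence of the volume is in distribution and of all moments, for each $s>0$.*

**(A)** *$q$ is a constant $c\in[0,1]$, and*

$$\frac{V(st)}{n_0v}\to f_c(s)=\frac{1-e^{-cs/(1-c)}}{c},\qquad f_0(s)=s,\quad f_1(s)=1. \tag{3}$$

**(B)** *For a unique pair $(\ell,\theta)\in(0,\infty]^2$,*

$$q(s)=\frac{\vartheta_s(0,0)}{w},\qquad w=\frac1\theta+\frac12\coth\frac\ell2,\qquad \frac{V(st)}{n_0v}\to w\,S_{\ell,\theta}(s). \tag{4}$$

*Every pair $(\ell,\theta)$ occurs for process (i) on graphs of degree four.*

The first condition says that each bond is offered to the walker many times. The second says that the mean volume diverges.

## 3 Exact moments

### 3.1 Filling probabilities

Stop the walker at an independent exponential time $\zeta$ of rate $r$. Take $m$ distinct slots, at sites $x_1,\dots,x_m$, and set

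$$u_i=G_r(o,x_i),\qquad K_{ij}=G_r(x_i,x_j)+\kappa^{-1}\delta_{ij},\qquad K_0=\kappa^{-1}+G_r(o,o).$$

The matrix $K$ is positive definite. Indeed, $G_r$ is a positive definite operator, and the sites are distinct if $\kappa=\infty$.

For a non-empty $I\subset\{1,\dots,m\}$, let $T$ be the first time a slot in $I$ is filled. Let $\pi_j$ be the probability that $T<\zeta$ and that this slot is $j$. An empty slot fills at rate $\kappa$ per unit occupation time, so the mean time spent at $x_j$ before $\min(T,\zeta)$ is $\pi_j/\kappa$. Splitting the total time spent at $x_j$ at $T$ gives

$$u_j=\kappa^{-1}\pi_j+\sum_{i\in I}\pi_i\,G_r(x_i,x_j),\qquad j\in I .$$

Thus $\pi=K_I^{-1}u_I$, where the subscript denotes restriction to $I$. By inclusion–exclusion, all $m$ slots are filled by time $\zeta$ with probability

$$\Phi_m=\sum_{I\neq\emptyset}(-1)^{|I|+1}\sum_{i,j\in I}u_i\,(K_I^{-1})_{ij}. \tag{5}$$

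In particular $\Phi_1=u_1/K_0$.

Now sum over the order $\sigma$ in which the slots fill. The strong Markov property and the lack of memory of the thresholds give

$$\Phi_m\le\sum_\sigma\prod_{i=1}^m\frac{G_r(x_{\sigma(i-1)},x_{\sigma(i)})}{K_0},\qquad x_{\sigma(0)}=o. \tag{6}$$

Let $\Psi_m\in[0,1]$ be the ratio of the two sides of (6). It is a function of the array $(u,K)$, symmetric in the slots and unchanged when all entries are multiplied by a constant. It is continuous wherever the entries are positive and $K$ is positive definite. For $m=1,2$, Eq. (5) gives

$$\Psi_1=1,\qquad \Psi_2=\frac{K_0}{K_0+G_r(x_1,x_2)} . \tag{7}$$

### 3.2 Observables: bulk

Let $Y_0=o$, and let $Y_1,Y_2,\dots$ be the positions of an unstopped walker at the points of a Poisson process of rate $r$. This chain has transition probability $rG_r$. Choose a uniformly random slot at each of $Y_1,\dots,Y_m$. Summing $\Phi_m$ over distinct slots and using the symmetry of $\Psi_m$,

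$$\big\langle V(V-1)\cdots(V-m+1)\big\rangle=m!\left(\frac{n_0}{rK_0}\right)^{m}A_m,\qquad A_m=\big\langle\Psi_m\,\mathbf 1_{\text{slots distinct}}\big\rangle\le1, \tag{8}$$

where $V=V(\zeta)$ and $\Psi_m$ is evaluated at $Y_1,\dots,Y_m$.

We have $n_0/(rK_0)=\gamma Z/r$ with $Z=1/(1+\kappa G_r(o,o))$, which is the $Z$-factor of [1]. The prefactor in (8) is therefore the scaling form found there, and $A_m$ is the amplitude that was missing.

The derivation applies equally to process (iii). Conditionally on the path, $\prod_i(1-e^{-\theta\mathcal T_\zeta(x_i)})$ is the probability that independent thresholds of mean $1/\theta$ at $x_1,\dots,x_m$ are all exceeded. Replacing sums by integrals,

$$\big\langle S_{\ell,\theta}(\zeta)^m\big\rangle=\frac{m!\,\langle\Psi_m\rangle}{r^m\big(\theta^{-1}+g_r(0,0)\big)^m},\qquad g_r(0,0)=\frac{\coth(\ell\sqrt r/2)}{2\sqrt r}. \tag{9}$$

Here $g_r$ is the Green function of $B$, and $\Psi_m$ is built from $g_r$ and $\theta$.

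On the line, $g_r(x,y)=e^{-\sqrt r|x-y|}/(2\sqrt r)$, and $e^{-\sqrt r|Y_2-Y_1|}$ is uniform on $[0,1]$. With $z=\theta/(\theta+2\sqrt r)$, Eqs. (7) and (9) give

$$\langle S_{\infty,\theta}(\zeta)\rangle=\frac{2z}{\sqrt r},\qquad \langle S_{\infty,\theta}(\zeta)^2\rangle=\frac8r\,z\ln(1+z).$$

To pass to fixed time, note that $|B_\zeta|$ is exponential with rate $\sqrt r$, and that $\ln(1+z)=\int_1^2\theta\,db/(b\theta+2\sqrt r)$. With $E,E'$ independent unit exponentials, inversion yields

$$\langle S_{\infty,\theta}(1)\rangle=2\Big\langle\Big(|B_1|-\frac{2E}\theta\Big)_+\Big\rangle=\frac4{\sqrt\pi}-\frac4\theta\Big[1-e^{\theta^2/4}\operatorname{erfc}\frac\theta2\Big], \tag{10}$$

$$\langle S_{\infty,\theta}(1)^2\rangle=4\int_1^2\frac{db}{b}\Big\langle\Big(|B_1|-\frac{2E}\theta-\frac{2E'}{b\theta}\Big)_+^2\Big\rangle. \tag{11}$$

At $\theta=\infty$ these are Feller's values $4/\sqrt\pi$ and $8\ln2$ [3].

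### 3.3 Observables: open boundary conditions

The argument for $\Phi_1$ does not use homogeneity. On $\{0,\dots,L\}$ with absorbing ends, $G(x,y)=x(L-y)/L$ for $x\le y$. A walker started at $x^*=L/2$ therefore leaves

$$\langle V\rangle=n_0\sum_x\frac{G(x^*,x)}{\kappa^{-1}+G(x,x)}\sim n_0L\ln2 .$$

Replacing $G(x,x)$ by its spatial average $L/6$ gives $3n_0L/4$ instead. This accounts for the discrepancy reported in Sect. 4.3 of [1].

## 4 Beyond the lattice scale

### 4.1 Renormalisation

We now measure time in units of $t$ and volume in units of $v$. Let $X^n_s=X_{st}$, with generator $\mathcal L_n$, and let $\mu_n$ be counting measure divided by $v$. Define

$$q^n_s=v\,p_{st},\qquad g^n_r=\int_0^\infty e^{-rs}q^n_s\,ds,\qquad \Lambda_n(r)=\frac v{\kappa t}+g^n_r(o,o).$$

Then $q^n_s$ is the transition density of $X^n$ with respect to $\mu_n$. Eq. (2) is the normalisation $\Lambda_n(1)=1$.

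By the spectral theorem, $q^n_s(o,o)=\int e^{-\lambda s}\nu_n(d\lambda)$ for a measure $\nu_n$ on $[0,\infty)$. The normalisation says that

$$\frac{\nu_n(d\lambda)}{1+\lambda}+\frac v{\kappa t}\,\delta_\infty$$

is a probability measure on the compact space $[0,\infty]$. Pass to a subsequence along which it converges weakly to $\nu(d\lambda)/(1+\lambda)+a\,\delta_\infty$. Then

$$q^n_s(o,o)\to q(s)=\int e^{-\lambda s}\nu(d\lambda),\qquad \Lambda_n(r)\to\Lambda(r)=a+\int\frac{\nu(d\lambda)}{r+\lambda}. \tag{12}$$

The constant $a$ collects the bare coupling and all returns on time scales much shorter than $t$. Since $\int\nu_n(d\lambda)/(1+\lambda)\le1$, and likewise for $\nu$,

$$q^n_s(o,o)\le1+\frac1s,\qquad r\,g^n_r(o,o)\le\max(1,r),\qquad \lim_{s\to0}s\,q(s)=0. \tag{13}$$

The last statement follows by dominated convergence. It is what will exclude two-dimensional limits.

Let the chain $Y_i$ now have rate $r$ in rescaled time. For $i<j$, the time $U$ between $Y_i$ and $Y_j$ is at least an exponential variable of rate $r$. As $q^n_s(o,o)$ decreases in $s$,

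$$\langle q^n_s(Y_i,Y_j)\rangle=\langle q^n_{s+U}(o,o)\rangle\le\max(1,r),\qquad s\ge0 . \tag{14}$$

This has two consequences.

- At $s=0$ it shows that two of the chosen slots coincide with probability $O(1/(n_0v))\to0$.
- The times $s\notin[\delta,1/\delta]$ contribute to $g^n_r(Y_i,Y_j)$ an amount whose mean vanishes as $\delta\to0$, uniformly in $n$.

Finally, put $F_n^{(m)}(s)=\langle(V(st)/n_0v)^m\rangle$. Ordinary and factorial moments differ by lower moments, so (8) gives

$$\int_0^\infty re^{-rs}F_n^{(m)}(s)\,ds=\frac{m!\,A_m}{(r\Lambda_n(r))^m}+o(1). \tag{15}$$

The function $F^{(m)}_n$ is non-decreasing, so it is bounded in $n$ for every $m$ and $s$. Suppose that (15) converges for all $r>0$ to the transform of a function that is continuous on $s>0$. Then $F^{(m)}_n(s)$ converges to that function for every $s>0$, by the continuity theorem for Laplace transforms [20, Sect. XIII.1]. It remains to find the limit of $A_m$.

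### 4.2 Self-averaging

Suppose that $q$ is a constant $c$. Then $\nu=c\,\delta_0$, $a=1-c$ and $\Lambda(r)=a+c/r$.

We have $q^n_s(Y_1,Y_2)\le q^n_s(o,o)$, and by (14) the means of both sides tend to $c$. Hence $q^n_s(Y_1,Y_2)\to c$ in $L^1$, and so $g^n_r(Y_1,Y_2)\to c/r$ in $L^1$. By (7), $A_2\to(ar+c)/(ar+2c)$. For $m=1$ and $m=2$, Eq. (15) therefore tends to

$$\frac1{ar+c}\qquad\text{and}\qquad\frac2{(ar+c)(ar+2c)} .$$

These are the transforms of $f_c$ and $f_c^2$. Thus $V(st)/(n_0v)\to f_c(s)$ in $L^2$. All moments are bounded, so all converge. This proves (A).

### 4.3 The limiting space

Suppose now that $q$ is not constant, so that $\nu\ne0$. We show that the walker converges to Brownian motion on a line or a circle. Subsequences are taken as needed, and $n$ is assumed large.

#### 4.3.1 A metric built from the propagator

Define

$$\rho_n(x,y)=\|g^n_1(x,\cdot)-g^n_1(y,\cdot)\|_{L^2(\mu_n)} .$$

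This is a metric, because the resolvent is injective, and it is invariant under automorphisms. Let $k_n$ be the kernel of $(1-\mathcal L_n)^{-2}$. Then $k_n\ge0$, $\int k_n(x,y)\mu_n(dy)=1$, and

$$\rho_n(x,y)^2=2\big[k_n(o,o)-k_n(x,y)\big],\qquad k_n(o,o)\to k_*=\int\frac{\nu(d\lambda)}{(1+\lambda)^2}>0 .$$

*The propagator is equicontinuous.* Write $q^n_s(x,y')$ as the scalar product of $g_1^n(x,\cdot)$ with $(1-\mathcal L_n)q^n_s(y',\cdot)$. Cauchy–Schwarz gives

$$|q^n_s(x,y')-q^n_s(y,y')|\le\rho_n(x,y)\,\sup_{\lambda\ge0}(1+\lambda)^{3/2}e^{-\lambda s}. \tag{16}$$

Similarly, $|\partial_sq^n_s|\le\sup_\lambda\lambda(1+\lambda)e^{-\lambda s}$.

*The motion is at most diffusive.* Since $(1-\mathcal L_n)k_n=g_1^n$ and $g_1^n\le1$,

$$\mathcal L_n\,\rho_n(x,\cdot)^2=2(g^n_1-k_n)(x,\cdot)\le2 .$$

At the site $x$ itself this reads $t\sum_{y\sim x}\rho_n(x,y)^2\le2$. By optional stopping it also bounds exit probabilities. Thus

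$$\rho_n(x,y)\le\sqrt{2/t}\ \text{ for neighbours},\qquad P_x\Big(\sup_{s'\le s}\rho_n(x,X^n_{s'})\ge\varepsilon\Big)\le\frac{2s}{\varepsilon^2}. \tag{17}$$

Neither bound involves the degree.

*Balls have controlled mass.* At time $s=\varepsilon^2/4$ the walker is within distance $\varepsilon$ of its start with probability at least $1/2$. So every open $\varepsilon$-ball has mass at least $1/(2q^n_{\varepsilon^2/4}(o,o))$, which by (13) is bounded below uniformly in $n$.

Fix $\eta>0$ with $3\eta<\sqrt{k_*}$. On a ball of radius $3\eta$ about $x$ we have $k_n(x,\cdot)\ge k_n(o,o)/2$, so its mass is at most $2/k_n(o,o)$. A packing argument now covers every ball of radius $2\eta$ by at most $C(\varepsilon)$ balls of radius $\varepsilon\le\eta$, with $C(\varepsilon)$ independent of $n$.

#### 4.3.2 Passing to the limit

The metric $\rho_n$ is bounded and does not resolve large distances. Let $\hat\rho_n(x,y)$ be the infimum of the total $\rho_n$-length of chains from $x$ to $y$ whose steps have length at most $\eta$. It is finite by (17). It is invariant, satisfies $\hat\rho_n\ge\rho_n$, and equals $\rho_n$ whenever $\rho_n\le\eta$.

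By merging short consecutive steps, a chain of length $b$ can be reduced to at most $2b/\eta+1$ steps. Iterating the covering bound shows that $\hat\rho_n$-balls of any fixed radius are uniformly totally bounded and have bounded mass.

Gromov's compactness theorem [15, Sect. 6] states that pointed proper spaces with uniformly totally bounded balls have a convergent subsequence. (A space is proper if its closed balls are compact.) We may thus embed all $(\Gamma,\hat\rho_n)$ in one proper space, in which they converge to a closed subspace $(M',\hat\rho)$. The starting points converge to a point $o$, and $\mu_n$ converges vaguely to a Radon measure $\mu$ on $M'$.

By (16) and the Arzelà–Ascoli theorem, there is a continuous symmetric kernel $q_s$ on $M'$ such that

$$q^n_s(x_n,y_n)\to q_s(x,y)\quad\text{whenever }x_n\to x,\ y_n\to y, \tag{18}$$

locally uniformly in $s>0$. In particular $q_s(x,x)=q(s)$ and $q_s(x,y)\le q(s)$.

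Given $x\in M'$, choose automorphisms that send the starting points to sites $x_n\to x$. Along a subsequence, they and their inverses converge to mutually inverse isometries of $M'$ that preserve $\mu$ and $q_s$. Hence the group $H$ of isometries preserving $\mu$ and $q_s$ is transitive.

Next we take the limit of the walker. Cut its path each time it has moved a $\rho_n$-distance of at least $\eta/2$ since the previous cut. By (17), each piece stays within $\eta$ of its start. It also lasts longer than $\eta^2/16$ with conditional probability at least $1/2$. So on bounded time intervals the path stays in a fixed compact set, with probability as close to one as desired.

Eq. (17) also gives Aldous's tightness condition [21]: increments over vanishing times after stopping times tend to zero in probability. The jumps vanish uniformly, and (18) identifies the finite-dimensional distributions. Therefore $X^n$, started at $x_n\to x$, converges to a Markov process $X^\infty$ on $M'$ with continuous paths and transition density $q_s$. It satisfies

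$$P_x\Big(\sup_{s'\le s}\hat\rho(x,X^\infty_{s'})>\varepsilon\Big)\le\frac{2s}{\varepsilon^2},\qquad\varepsilon\le\eta . \tag{19}$$

#### 4.3.3 Dimensional analysis

*The space is locally path-connected.* Fix $x$ and $\varepsilon\le\eta$, and put $s=\varepsilon^2/8$. As $y\to x$, the probability densities $q_s(y,\cdot)$ converge pointwise to $q_s(x,\cdot)$, and hence in $L^1(\mu)$. For $y$ close enough to $x$, the processes started at $x$ and $y$ can thus be coupled to agree at time $s$ with probability greater than $1/2$.

By (19), each leaves the closed $\varepsilon$-ball about its start with probability at most $1/4$. With positive probability they meet and neither leaves. Their two paths then join $x$ to $y$ within distance $2\varepsilon$ of $x$. This proves the claim.

Let $M$ be the connected component of $o$. It is open and closed, and $X^\infty$ stays in it. The elements of $H$ that preserve $M$ act transitively on it.

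*The dimension is at most one.* By (19), every closed $\varepsilon$-ball has mass at least $1/(2q(\varepsilon^2/4))$. A compact set is therefore covered by $O(q(\varepsilon^2/4))$ balls of radius $3\varepsilon$. By (13) this number is $o(\varepsilon^{-2})$, so $M$ has zero two-dimensional Hausdorff measure.

We now use two classical theorems.

- **Szpilrajn** [22, Ch. VII]. A separable metric space of zero two-dimensional Hausdorff measure has topological dimension at most one.
- **Gleason–Montgomery–Zippin** [23], in the form stated in [24, Sect. 2]. A connected, locally connected, locally compact metric space of finite topological dimension, on which the isometry group acts transitively, is a manifold.

It follows that $M$ is a point, or is homeomorphic to a line or a circle. A point would give $q(s)=1/\mu(M)$ for all $s$, which we have excluded.

#### 4.3.4 Identifying the motion

The measure $\mu$ is locally finite and positive on open sets. It has no atoms, since by transitivity every point would otherwise carry the same positive mass. We may therefore use $\mu$-length as a coordinate. Then $M$ is an open interval or a circle, with Lebesgue measure.

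In this coordinate a measure-preserving homeomorphism has the form $x\mapsto x_0\pm x$. Transitivity rules out an interval with a finite end. It also shows that the translations in $H$ have at most two orbits, so they form a subgroup of index at most two in the group of all translations. That group is divisible and has no subgroup of index two. Hence $q_s$ is translation invariant.

So $X^\infty$ has stationary independent increments and continuous paths. It is symmetric and has a transition density. It is therefore a driftless Brownian motion, with some diffusion constant $w^2>0$. Dividing the coordinate by $w$, we obtain

$$M=\mathbb R/\ell\mathbb Z,\qquad X^\infty=B,\qquad\mu=w\,dx,\qquad q_s=\vartheta_s/w \tag{20}$$

for some $\ell\in(0,\infty]$.

### 4.4 Scaling

Put $\theta=1/(aw)\in(0,\infty]$. By (12) and (20),

$$\Lambda(r)=\frac{\theta^{-1}+g_r(0,0)}{w}. \tag{21}$$

The normalisation $\Lambda(1)=1$ gives the value of $w$ in (4). The behaviour of $q$ at small and large $s$ determines $w$ and $\ell$, and hence $\theta$.

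The points $Y_0,\dots,Y_m$ converge jointly in distribution to their Brownian counterparts. By (18), so do the integrals $\int_\delta^{1/\delta}e^{-rs}q^n_s(Y_i,Y_j)\,ds$ for $i<j$. Eq. (14) lets us remove the cutoff $\delta$.

Thus the array $(v/t)(u,K)$, with off-diagonal entries $g^n_r(Y_i,Y_j)$ and diagonal entries $\Lambda_n(r)$, converges in distribution. Its limit is $1/w$ times the array of process (iii).

The Brownian points are almost surely distinct, so $\Psi_m$ is almost surely continuous at the limit. The chosen slots are distinct with probability tending to one, and on that event $0\le\Psi_m\le1$. Hence $A_m$ converges to the Brownian average $\langle\Psi_m\rangle$. Comparing (15) and (21) with (9),

$$\int_0^\infty re^{-rs}F_n^{(m)}(s)\,ds\to\big\langle\big(wS_{\ell,\theta}(\zeta)\big)^m\big\rangle\qquad\text{for all }r>0,\ m\ge1 .$$

The moments of $S_{\ell,\theta}(s)$ are continuous in $s$. By Section 4.1, all moments of $V(st)/(n_0v)$ converge to those of $wS_{\ell,\theta}(s)$.

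Monotonicity in $s$ and Eq. (9) at $r=1$ bound the limiting moments by $e^s\,m!$. They therefore determine the distribution, and convergence in distribution follows. This proves (B).

Two consequences follow under the hypotheses of the main result.

**Criterion for self-averaging.** The variable $S_{\ell,\theta}(1)$ is positive almost surely. It is arbitrarily small with positive probability, because the path may stay in a short interval. So it is never constant. Also, $q(1)=q(2)$ only if $q$ is constant. Hence

$$\frac{V(t)}{\langle V(t)\rangle}\to1\text{ in probability}\quad\Longleftrightarrow\quad\frac{t\,[\,p_t(o,o)-p_{2t}(o,o)\,]}{\kappa^{-1}+G_{1/t}(o,o)}\to0 . \tag{22}$$

**Only three exponents.** Suppose that $\langle V(st)\rangle/\langle V(t)\rangle\to s^\alpha$ for all $s>0$. Then $\Lambda(r)=r^{\alpha-1}$. In case (A), $\Lambda(r)=a+c/r$ is a pure power only if $a=0$ or $c=0$. In case (B), comparing small and large $r$ in (21) forces $\ell=\theta=\infty$. Hence

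$$\alpha\in\{0,\tfrac12,1\}. \tag{23}$$

### 4.5 Infinite cylinder: crossover

Take $\Gamma=\mathbb Z_N\times\mathbb Z_L^{d-1}$ with $d\ge2$ and $N\ge L$, where $N=\infty$ is the infinite cylinder. Keep $\kappa$ and $n_0$ fixed. Let $L,t\to\infty$ with $N/\sqrt t\to\ell\in(0,\infty]$. Define

$$R=\kappa^{-1}+\begin{cases}\dfrac1{4\pi}\ln\min(t,L^2),&d=2,\\[2mm] G^{\mathbb Z^d}_0(0,0),&d\ge3,\end{cases}$$

and assume that $\sqrt t/(L^{d-1}R)\to\theta\in[0,\infty]$.

Let $h^L_s$ be the return probability on $\mathbb Z_L$, so that $p_s(o,o)=h^N_s(h^L_s)^{d-1}$. The image sum and the Fourier series give the standard estimates

$$h_s^\infty=\frac{1+O(1/s)}{\sqrt{4\pi s}},\qquad h^\infty_s\le h_s^L\le h_s^\infty+\frac1L,\qquad 0\le h^L_s-\frac1L\le\frac{Ce^{-s/(CL^2)}}{\sqrt{1+s}} .$$

They also give $\sqrt t\,h^N_{st}\to\vartheta_s(0,0)$. Separate the transverse zero mode:

$$G_{1/t}(o,o)=L^{1-d}\int_0^\infty e^{-s/t}h^N_s\,ds+\int_0^\infty e^{-s/t}h^N_s\big[(h^L_s)^{d-1}-L^{1-d}\big]ds .$$

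By dominated convergence, the first term is asymptotic to $\frac12L^{1-d}\sqrt t\,\coth(\ell/2)$.

The second integrand is at most $C'(1+s)^{-d/2}e^{-s/t-s/(C'L^2)}$. For $d\ge3$ its integral therefore tends to $G_0^{\mathbb Z^d}(0,0)$. For $d=2$ and $1\le s\le\min(t,L^2)$, the integrand equals

$$\frac1{4\pi s}+O\Big(\frac1{s^2}+\frac1{L\sqrt s}+\frac1t\Big),$$

and the remaining times contribute $O(1)$. In every dimension we obtain

$$\frac tv\sim R+\frac{\sqrt t}{2L^{d-1}}\coth\frac\ell2 .$$

If $\theta=0$, then $v\sim t/R$ and

$$v\,p_{st}(o,o)=O\Big(\frac{\sqrt t}{L^{d-1}R}+\frac{t^{1-d/2}}{R}\Big)\to0 .$$

This is case (A) with $c=0$.

If $\theta>0$, then $t/L^2\to\infty$, so $h^L_{st}\sim1/L$. Also $v\sim L^{d-1}\sqrt t/w$, with $w$ as in (4). Hence $q(s)=\vartheta_s(0,0)/w$, which is case (B).

We conclude that, in distribution and with all moments,

$$\frac{R\,V(t)}{n_0t}\to1\quad(\theta=0),\qquad\qquad\frac{V(t)}{n_0L^{d-1}\sqrt t}\to S_{\ell,\theta}(1)\quad(\theta>0). \tag{24}$$

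On the infinite cylinder, Eqs. (10) and (11) are the exact crossover functions of the first two moments.

Finally, take $d=2$ and $\kappa=\infty$. Any pair $(\ell,\theta)$ is reached by choosing first $t$ and then $N$ as functions of $L$. This completes the proof of the main result.

## 5 Summary and discussion

### 5.1 Summary of results in relation to the original Wiener Sausage

The universality assumed in [1] between the number of distinct sites and the deposition process holds on every homogeneous network, for the entire limiting distribution. The graph, the deposition rate and the carrying capacity enter the law of $V/\langle V\rangle$ only through $\ell$ and $\theta$. Eq. (9) gives the amplitudes of all moments in case (B).

A finite coupling $\theta$ arises even when the microscopic coupling is infinite. Returns on short scales act as an effective threshold, which appears as the constant $a$ in (12).

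For the distinct sites on $\mathbb Z\times\mathbb Z_L$, Eq. (24) gives the following, with $t_\times=(L\ln L/2\pi)^2$.

| Regime | Volume | Character |
|---|---|---|
| $1\ll t\ll L^2$ | $4\pi t/\ln t$ | self-averaging |
| $L^2\ll t\ll t_\times$ | $2\pi t/\ln L$ | self-averaging |
| $t\sim\theta^2t_\times$ | $L\sqrt t\,S_{\infty,\theta}(1)$ | random |
| $t\gg t_\times$ | $L\sqrt t\,S_{\infty,\infty}(1)$ | random |

This makes precise the bulk, intermediate and reduced-dimension regimes anticipated in Sect. 4.4 of [1]. Fluctuations of the order of the mean appear only at the second crossover.

For networks, [1] proposed $\langle V\rangle\propto t^{d_s/2}$, with $d_s<2$ the spectral dimension. Eq. (23) shows that a fractional value of $d_s$ below two cannot govern the volume on a homogeneous network, even over an intermediate range of times.

### 5.2 Role of the assumptions

The simple random walk with $k$ steps on a graph of degree $\Delta$ corresponds to $t=k/\Delta$. If $k/\Delta\to\infty$, its number of distinct sites lies between $V((1-\varepsilon)t)$ and $V((1+\varepsilon)t)$ with probability tending to one. It therefore has the same limit laws.

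The condition $t\to\infty$ cannot be dropped. Take two complete graphs on $n$ sites, join corresponding sites, and keep $t$ fixed. If $U$ is the time spent in the first copy, process (i) gives

$$V(t)/n\to2-e^{-U}-e^{-(t-U)} .$$

This limit is random and bounded away from zero, so it belongs to neither (A) nor (B).

### 5.3 Future work

The compactness argument gives no rate of convergence. It also says nothing about the smaller fluctuations in case (A), or about inhomogeneous networks such as fractals.

One question raised by the classification is whether the line at infinite coupling maximises the relative variance, whose value there is $\frac\pi2\ln2-1$. By the main result, the asymptotic question for all homogeneous networks reduces to an inequality for the two-parameter family (1). We have not proved that inequality.
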